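\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\tX}{\tilde{X}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Crit}{\operatorname{Crit}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ord}{\operatorname{ord}}

\title{Circle-valued Morse theory, Reidemeister torsion, and a linking number of the diagonal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For a circle-valued Morse function on a compact oriented manifold $X$, a theorem of Hutchings and Lee expresses the Reidemeister torsion of $X$ in terms of the closed orbits of the gradient flow and the torsion of the Morse complex. We give a short proof by computing one linking number, in an infinite cyclic cover of $X\times X$, in two ways:
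\begin{description}
\item{(a)} by slicing, which gives the trace of a covering transformation;
\item{(b)} by flowing the diagonal for a finite time, which gives the number of closed orbits and the logarithmic derivative of the Morse torsion.
\end{description}
The proof needs no compactified ascending or descending manifolds, no cell structure adapted to the flow, and no perturbation of the flow. Boundary and degenerate closed orbits are allowed.
\end{abstract}

\tableofcontents

\section{Introduction and statement of results}

When a manifold fibers over the circle, the Lefschetz theorem counts the periodic points of the monodromy, and Milnor \cite{milnor} observed that the resulting zeta function is a Reidemeister torsion. Fried \cite{fried} extended this to other nonsingular flows.

If the map to the circle has critical points, the monodromy is only partially defined, and the number of its periodic points is no longer a topological invariant. Hutchings and Lee \cite{hl1} discovered that the defect is measured by the torsion of Novikov's Morse complex \cite{novikov}.

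The purpose of this paper is to derive their theorem from the elementary Morse theory of one \emph{real-valued} function, the difference in height of two points of the infinite cyclic cover.

\subsection{The formula for closed orbits}

Throughout, $X^n$ is a compact oriented Riemannian manifold and $\phi:X\to\R/\Z$ is a Morse function with gradient $V$. If $X$ has boundary, we require $V$ to be tangent to $\partial X$ and nowhere zero on it. We take $0$ to be a regular value and put $\Sigma=\phi^{-1}(0)$.

Let $\tX$ be the pullback of the covering $\R\to\R/\Z$. We also write $\phi$ for the lifted function $\tX\to\R$, and identify $\Sigma$ with its zero set. Let $t$ be the covering transformation that raises $\phi$ by $1$, and let $A$ be the map induced by $t^{-1}$ on $H_*(\tX;\Q)$. As in \cite{hl1}, the flow of $V$ is assumed to be Morse--Smale: in $\tX$, each ascending manifold $\cA(y)$ is transverse to each descending manifold $\cD(x)$.

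Following $V$ once around the circle gives a return map $f$, defined on an open subset of $\Sigma$. We will see that the fixed point set of $f^k$ is compact. Let $\Fix(f^k)$ be its fixed point index \cite{dold}, that is, the intersection number of the graph with the diagonal. A nondegenerate interior fixed point contributes the sign of $\det(1-df^k)$. When $\Sigma$ has boundary, the index is computed as usual after composing $f^k$ with a map that pushes a thin collar of $\partial\Sigma$ into the interior.

Write $L_\Z=\Z((t))$ and $L_\Q=\Q((t))$ for the rings of Laurent series. Let $\Crit$ be the set of critical points in $\tX$ with $0<\phi<1$, and grade critical points by
$$|x|:=\dim\cA(x)=n-\operatorname{index}(x).$$
The Morse complex $M$ is the free $L_\Z$-module on $\Crit$, with differential
$$dy=\sum_{x\in\Crit,\;|x|=|y|-1}\langle dy,x\rangle\,x .$$
The coefficient of $t^k$ in $\langle dy,x\rangle$ is the signed number of flow lines from $y$ to $t^kx$; see \S\ref{sec:morse}. (Our $M_j$ is called $M^{n-j}$ in \cite{hl1}.)

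Torsion is defined as follows. Let $C_n\to\cdots\to C_0$ be an acyclic complex of finite dimensional vector spaces with bases. Partition each basis so as to obtain a splitting $C_j=C_j'\oplus C_j''$ in which $C_j''$ is complementary to the cycles. The component $D_j:C_{j+1}''\to C_j'$ of the differential is then invertible, and
\begin{equation}\label{eq:tau}
\tau(C):=\prod_j\det(D_j)^{(-1)^{n-j}} .
\end{equation}
Up to sign this does not depend on the partitions. We abbreviate $\tau(M\otimes L_\Q)$ to $\tau(M)$, and write $\Tr$ for the graded trace.

\begin{theorem}[Hutchings--Lee {\cite[Thm.~1.1]{hl1}}]\label{thm:main}
If $M\otimes L_\Q$ is acyclic, then $H_*(\tX;\Q)$ is finite dimensional, and there is an integer $m$ such that
$$\sum_{k=1}^\infty t^k\Fix(f^k)-(-1)^n\,t\frac{d}{dt}\log\tau(M)=\Tr\bigl(tA(1-tA)^{-1}\bigr)+m .$$
\end{theorem}

\subsection{The refined formula}

Collect the fixed point indices in the zeta function
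$$\zeta(f):=\exp\sum_{k\ge1}\Fix(f^k)\frac{t^k}{k}.$$
Lifting the cells of any finite cell decomposition of $X$ gives a based complex $C_*(\tX)$ over $\Z[t,t^{-1}]$. If it becomes acyclic over $\Q(t)$, its torsion is denoted by $\tau(X,\phi)$. This is defined up to a factor $\pm t^k$.

\begin{theorem}[Hutchings--Lee {\cite[Thm.~1.2]{hl1}}]\label{thm:refined}
If $M\otimes L_\Q$ is acyclic, then $\tau(X,\phi)$ is defined, and up to a factor $\pm t^k$,
$$\zeta(f)^{(-1)^{n-1}}\tau(M)=\tau(X,\phi).$$
\end{theorem}

\subsection{Relation to earlier proofs}

We know of four earlier approaches. The original proof \cite{hl1} treats the closures of the graph of $f^k$ and of the ascending and descending manifolds as chains, and finds their boundaries. It completes the graph to a cycle, writes down the associated chain map $B$ of $\Sigma$, and analyzes $B$ separately on the kernel and image of $H_*(\Sigma)\to H_*(\tX)$.

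A second and simpler proof by the same authors \cite{hl2}, for closed $X$, builds a cell complex from compactified descending manifolds, flow-outs of simplices, and a cellular approximation. One has to show that these pieces are cells, that the complex has the same torsion as $X$, and that its incidence numbers recover those of the flow. For a general metric, the cell structure on descending manifolds is a substantial theorem in itself \cite{qin,am2}. Third, Pajitnov \cite{p2,p3} and Sch\"utz \cite{schuetz} treat a $C^0$-dense class of gradients compatible with a handle decomposition of $\Sigma$, and then prove continuity of both sides. Fourth, Hutchings \cite{hutchings} analyzes all the bifurcations in a generic deformation of the flow. These three approaches also yield finer versions of the theorem, for larger coverings, which we do not consider.

In the proof below, the flow is left alone and is run only for a finite time. The only information needed about long flow lines is the point-set statement of Lemma~\ref{lem:broken}. In place of a compactification we use a chain which exists for homological reasons. We never have to describe it, because the flow eventually moves it out of the way (Lemma~\ref{lem:position}(b)). Likewise we need no formula for $B$, since two homological relations determine its trace. The other ingredients are textbook facts: the stable manifold theorem, the Thom isomorphism, the K\"unneth and duality theorems, the $\varprojlim^1$ sequence, and the Smith normal form.

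Several ideas are borrowed. Filling in a boundary by means of a contraction of $M$, and finishing with Lefschetz's computation in $\Sigma\times\Sigma$, both come from \cite{hl1}. Flowing the diagonal is the method of Harvey and Lawson \cite{harvey-lawson}, and our chain $\gamma$ is a finite-time substitute for the Morse propagators of Fukaya \cite{fukaya}, Kuperberg and Lescop \cite{lescop2}, and Watanabe \cite{watanabe}. For 3-manifolds, Lescop \cite{lescop1} and Shimizu \cite{shimizu} interpreted the logarithmic derivative of torsion as a self-linking number of the diagonal. Lescop works in the same covering of $X\times X$ as we do, and Watanabe \cite{watanabe} related her formula to the zeta function when the 3-manifold is fibered. The filtration of \S\ref{sec:morse} goes back to Thom \cite{thom}; compare \cite{am1}, and \cite{p1} for the passage to Laurent series.

\section{Preliminaries}

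The material in this section is standard. We include proofs to make it clear how little is being used.

\subsection{Conventions}

Chains are finite singular chains. Let $S$ be a cooriented submanifold which is closed as a subset, and let $\alpha$ be a chain of complementary dimension whose boundary misses $S$. Then $\alpha\cdot S$ is the value of the Thom class of $S$ on $\alpha$. In the transverse case this is a signed count of points.

Boundaries are oriented with the outward direction first. The slice $\alpha\cap S$ of a chain by a level set $S$ is oriented with the increasing direction first, so that
\begin{equation}\label{eq:slice}
\partial(\alpha\cap S)=-(\partial\alpha)\cap S .
\end{equation}
In particular this orients $\Sigma$.

We write $\tX_{\ge r}$ for $\phi^{-1}[r,\infty)$, and similarly for other inequalities and other functions. The coefficient of $t^k$ in a series $u$ is $[u]_k$.

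\subsection{The Morse filtration}\label{sec:morse}

Let $\psi:Y\to\R$ be a proper Morse function whose upward gradient flow $\Phi_s$ is complete and Morse--Smale. We allow $Y$ to have boundary or corners, provided that these are preserved by the flow and contain no critical points.

The ascending and descending manifolds $\cA(x)$ and $\cD(x)$ are embedded open balls in the interior of $Y$. A forward orbit on which $\psi$ is bounded converges to a critical point. By transversality, a nonconstant flow line from $y$ to $x$ forces $|y|>|x|$, where again $|x|=\dim\cA(x)$.

Orient each $\cA(x)$. This coorients $\cD(x)$. Let $\cA_0(x)$ be the small closed disc $\cA(x)\cap Y_{\le\psi(x)+\varepsilon}$. If $|y|=|x|+1$, the signed number of flow lines from $y$ to $x$ is defined to be $\partial\cA_0(y)\cdot\cD(x)$. (The convention of \cite{hl1} differs by a sign depending only on $|x|$, which affects only the sign of $\tau(M)$.)

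\begin{lemma}\label{lem:broken}
Suppose that $z_i\to z$, $s_i\to\infty$ and $\Phi_{s_i}(z_i)\to w$. Then $z\in\cD(x)$ and $w\in\cA(y)$ for some critical points $x,y$. Either $x=y$, or else $\psi(x)<\psi(y)$ and $|x|>|y|$.
\end{lemma}

\begin{proof}
The forward orbit of $z$ has $\psi\le\psi(w)$, so it converges to a critical point $x$. If $w\in\cA(x)$ we are done. Otherwise, take a small closed ball around $x$ containing neither $w$ nor another critical point. The orbit segments starting at $z_i$ pass through points tending to $x$, and afterwards leave the ball, say first at $z_i'$. Pass to a subsequence with $z_i'\to z'$.

The time spent in the ball before reaching $z_i'$ tends to infinity. So the backward orbit of $z'$ stays in the ball, and $z'\in\cA(x)\setminus\{x\}$. Since $w\notin\cA(x)$, the time from $z_i'$ to $\Phi_{s_i}(z_i)$ also tends to infinity, and we can repeat the argument with $z_i'$. Each repetition follows a flow line to a new critical point, raising $\psi$ and lowering $|\cdot|$, so the process stops.
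\end{proof}

Fix a cutoff $r\in\R$, and filter $Y$ by the flow-invariant sets
$$U_j:=Y\setminus\bigcup\{\cD(x)\mid \psi(x)\le r,\ |x|>j\},\qquad j\ge-1 .$$

\begin{lemma}\label{lem:filtration}
\begin{description}
\item{(a)} Each $U_j$ is open. If $K\subset U_{-1}$ is compact, then $\Phi_s(K)\subset Y_{>r}$ for large $s$.
\item{(b)} $H_*(U_j,U_{j-1})$ is concentrated in degree $j$, and is free on the discs $\cA_0(x)$ with $\psi(x)\le r$ and $|x|=j$. The coefficient of $\cA_0(x)$ in a class $\alpha$ is $\alpha\cdot\cD(x)$.
\item{(c)} The connecting maps $H_{j+1}(U_{j+1},U_j)\to H_j(U_j,U_{j-1})$ count flow lines. They form a complex with homology $H_*(Y,Y_{>r})$. The map $H_j(U_j,U_{-1})\to H_j(U_j,U_{j-1})$ is injective.
\end{description}
\end{lemma}

\begin{proof}
(a) Since $\psi$ is proper, the $\cD(x)$ with $\psi(x)\le r$ form a locally finite family. By Lemma~\ref{lem:broken} with $w=y$, a limit point of $\cD(y)$ lies in $\cD(y)$ or in some $\cD(x)$ with $\psi(x)<\psi(y)$ and $|x|>|y|$. Hence $U_j$ is open. Every orbit in $U_{-1}$ enters the open set $Y_{>r}$ and stays there, which gives the second claim.

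(b) By the same observation, each $\cD(x)$ in $U_j\setminus U_{j-1}$ is closed in $U_j$. So $U_j\setminus U_{j-1}$ is a closed cooriented submanifold of $U_j$, of codimension $j$, with contractible components. Apply the Thom isomorphism, noting that $\cA_0(x)\setminus\{x\}\subset U_{j-1}$.

(c) The first claim follows from (b). By (a), $H_*(Y,U_{-1})=H_*(Y,Y_{>r})$. The rest follows from (b) and the exact sequences of triples, exactly as for the skeleta of a CW pair.
\end{proof}

Take $Y=\tX$ and $r\in\Z$. The complex in (c) is $M/t^rM^+$, where $M^+$ is the $\Z[[t]]$-span of $\Crit$. Thus $d^2=0$, and
\begin{equation}\label{eq:truncated}
H_*(M/t^rM^+)\simeq H_*(\tX,\tX_{\ge r}).
\end{equation}
These isomorphisms commute with $t$ and with lowering $r$, because both operations are induced by maps of filtered spaces. They also hold with rational coefficients.

\begin{corollary}\label{cor:zero}
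If $M\otimes L_\Q$ is acyclic, there is an integer $c\ge1$ for which the map $H_*(\tX,\tX_{\ge c};\Q)\to H_*(\tX,\tX_{\ge0};\Q)$ is zero.
\end{corollary}

\begin{proof}
A chain contraction of $M\otimes L_\Q$ has entries in $t^{-c}\Q[[t]]$ for some $c\ge1$. It induces a nullhomotopy of the projection $(M/t^cM^+)\otimes\Q\to(M/M^+)\otimes\Q$.
\end{proof}

The next corollary is needed only for Theorem~\ref{thm:refined}.

\begin{corollary}[Novikov]\label{cor:novikov}
The complexes $M$ and $C:=C_*(\tX)\otimes_{\Z[t,t^{-1}]}L_\Z$ have isomorphic homology as $L_\Z$-modules.
\end{corollary}

\begin{proof}
Lift the cells of $X$ in order of increasing dimension, each so high that its boundary lies in nonnegative translates of the earlier lifts. The nonnegative translates of all the lifts form a subcomplex $K$. If $C^+$ is the $\Z[[t]]$-span of the lifts, then $H_*(C/t^rC^+)=H_*(\tX,t^rK)$. The families $t^rK$ and $\tX_{\ge r}$ are mutually cofinal, so (\ref{eq:truncated}) gives
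$$\varprojlim H_*(M/t^rM^+)\simeq\varprojlim H_*(C/t^rC^+).$$
This is $\Z[[t]]$-linear, since $t$ acts locally nilpotently on each term.

It remains to see that $H_*(N)=\varprojlim H_*(N/t^rN^+)$ for $N=M$ or $C$. As $N=\varprojlim N/t^rN^+$, this holds provided that the images in each term of the tower of homology groups stabilize \cite[3.5.7, 3.5.8]{weibel}. Since $\Z[[t]]$ is Noetherian, a single power $t^a$ kills the $t$-power torsion of $H_*(N^+)$. The connecting map
$$H_*(N/t^{r+a}N^+)\to H_{*-1}(t^{r+a}N^+)\simeq H_{*-1}(N^+)$$
lands in this torsion, and the inclusion $t^{r+a}N^+\subset t^rN^+$ acts as $t^a$. Hence the image of $H_*(N/t^{r+a}N^+)$ in $H_*(N/t^rN^+)$ equals the image of $H_*(N)$.
\end{proof}

\subsection{Two facts about torsion}

Let $\dot d$ be the $L_\Q$-linear map whose matrix is obtained by applying $t\frac{d}{dt}$ to each entry of the matrix of $d$.

\begin{lemma}\label{lem:dlog}
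If $M\otimes L_\Q$ is acyclic, it has an endomorphism $\kappa$ of degree $1$ with $d\kappa+\kappa d=1$ and
$$(-1)^n\,t\frac{d}{dt}\log\tau(M)=\Tr(\dot d\kappa).$$
\end{lemma}

\begin{proof}
In the notation of (\ref{eq:tau}), let $\kappa$ be $D_j^{-1}$ on $C_j'$ and zero on $C_j''$. Then $d\kappa+\kappa d$ is the identity on $C_j''$ and on $dC_{j+1}''$, which together span $C_j$. The trace of $\dot d\kappa$ on $C_j$ is the trace of $\dot D_jD_j^{-1}$, which is $t\frac{d}{dt}\log\det D_j$.
\end{proof}

The order of a torsion module $\bigoplus_iR/(a_i)$ over a principal ideal domain $R$ is $\prod_i a_i$.

\begin{lemma}[Milnor \cite{milnor}]\label{lem:order}
Let $C$ be a finitely generated free complex over a principal ideal domain $R$, acyclic over the field of fractions. Then, up to a unit of $R$,
$$\tau(C)=\prod_j(\ord H_j(C))^{(-1)^{n-j}}.$$
\end{lemma}

\begin{proof}
A change of basis multiplies $\tau(C)$ by a unit. By the Smith normal form, $C$ is a direct sum of complexes $R\stackrel{a}{\to}R$, for which the formula is immediate.
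\end{proof}

\subsection{Theorem 1.1 implies Theorem 1.2}

The ring $L_\Z$ is a principal ideal domain: by long division, a nonzero ideal is generated by any element whose leading coefficient has least absolute value. Its units have leading coefficient $\pm1$. By Corollary~\ref{cor:novikov}, $\tau(X,\phi)$ is defined, and by Lemma~\ref{lem:order}, $\tau(M)/\tau(X,\phi)$ is a unit of $L_\Z$. Hence
$$u:=\zeta(f)^{(-1)^{n-1}}\tau(M)/\tau(X,\phi)$$
has leading coefficient $\pm1$.

Now apply Lemma~\ref{lem:order} over $\Q[t,t^{-1}]$. The module $H_j(\tX;\Q)$ has order $\det(1-tA|H_j)$, so
$$(-1)^{n-1}t\frac{d}{dt}\log\tau(X,\phi)=\Tr\bigl(tA(1-tA)^{-1}\bigr)+\mbox{constant}.$$
Theorem~\ref{thm:main} therefore says that $t\frac{d}{dt}\log u$ is constant. Thus $u$ is a monomial, and so $u=\pm t^k$. \qed

\section{Proof of Theorem 1.1}

\subsection{Outline of the proof}

From now on, chains and homology have rational coefficients. Fix $c$ as in Corollary~\ref{cor:zero} and $\kappa$ as in Lemma~\ref{lem:dlog}. The series $t\frac{d}{dt}\log\tau(M)$ has no negative powers of $t$, and its constant term is an integer. So it is enough to prove, for each $k\ge1$, that
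\begin{equation}\label{eq:goal}
\Tr(A^k)=\Fix(f^k)-[\Tr(\dot d\kappa)]_k .
\end{equation}
Fix $k$. We assume $\partial X=\emptyset$ until \S\ref{sec:boundary}.

Let $Y$ be the quotient of $\tX\times\tX$ by $(q,p)\sim(tq,tp)$, and write its points as $[q,p]$. This is an infinite cyclic cover of $X\times X$, on which
$$\psi[q,p]:=\phi(q)-\phi(p)$$
is a proper Morse function. It contains the two compact submanifolds
$$\Delta:=\{[p,p]\mid p\in\tX\}\simeq X,\qquad \beta:=\{[t^kp,p]\mid p\in\Sigma\}\simeq\Sigma .$$
They lie at heights $0$ and $k$, and their dimensions add up to $\dim Y-1$. Both sides of (\ref{eq:goal}) will turn out to be their linking number.

To fix signs, orient $\Delta$ as $X$, and cut out $\beta$ in three steps:
\begin{equation}\label{eq:steps}
Y\;\supset\;\tX\times\Sigma\;\supset\;t^k\Sigma\times\Sigma\;\supset\;\beta .
\end{equation}
The first two steps are level sets of $\phi(p)$ and of $\phi(q)$. In the third, $\beta$ is the diagonal, $\diag$, of $t^k\Sigma\times\Sigma\simeq\Sigma\times\Sigma$. We coorient $\beta$ by the map
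\begin{equation}\label{eq:coorient}
TY|_\beta\to\R\oplus\R\oplus T\Sigma,\qquad (v,w)\mapsto\bigl(d\phi(w),\,d\phi(v),\,\bar w-\bar v\bigr),
\end{equation}
where the bar is projection to $T\Sigma$ along $V$. The graph of a map $g$ will mean $\{(g(p),p)\}$, oriented by $p$. With $\diag$ cooriented by $\bar w-\bar v$, the intersection number of a graph with $\diag$ is the fixed point index.

Call an $(n+1)$-chain $\gamma$ in $Y$ a \emph{spanning chain} if $\partial\gamma=\Delta$ modulo chains in $Y_{>k+c}$. Equation (\ref{eq:goal}) follows from the next two lemmas.

\begin{lemma}\label{lem:flow}
There is a spanning chain $\gamma$ with $\gamma\cdot\beta=\Fix(f^k)-[\Tr(\dot d\kappa)]_k$.
\end{lemma}

\begin{lemma}\label{lem:trace}
Every spanning chain $\gamma$ satisfies $\gamma\cdot\beta=\Tr(A^k)$.
\end{lemma}

We prove the first in \S\S\ref{sec:geometry}--\ref{sec:intersections}. The second is proved in \S\ref{sec:trace}, where we also see that $H_*(\tX)$ is finite dimensional.

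\paragraph{Example.}
Let $X=S^1$ and let $\phi$ have degree one. Then $Y$ is a cylinder, $\Delta$ is a circle going around it, and $\beta$ is a point higher up, so the linking number is $1$. If there are no critical points, the flow carries $\Delta$ across $\beta$ once, and this crossing is the closed orbit. Otherwise $\Delta$ gets caught on critical points and never reaches $\beta$. In that case $\beta$ lies in a two-dimensional ascending manifold, which contributes to the torsion term.

\subsection{The flow on $Y$}\label{sec:geometry}

Write $p(s)$ for the image of $p\in\tX$ under the time $s$ flow of $V$. The gradient flow of $\psi$ is $\Phi_s[q,p]=[q(s),p(-s)]$. Its critical points are the $[y,x]$ with $x\in\Crit$ and $y$ any critical point in $\tX$, and
$$\cA[y,x]=\cA(y)\times\cD(x),\qquad \cD[y,x]=\cD(y)\times\cA(x),\qquad |[y,x]|=n+|y|-|x| .$$
Products of transverse intersections are transverse, so this flow is Morse--Smale. Orient $\cD(x)$ so that $T_x\cA(x)\oplus T_x\cD(x)=T_x\tX$, and give $\cA[y,x]$ the product orientation. From the definition of $\beta$,
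\begin{equation}\label{eq:Abeta}
\cA[y,x]\cap\beta\;\simeq\;\{q\in\cA(y)\cap\cD(t^kx)\mid\phi(q)\in\Z\}.
\end{equation}
Let $U_j$ be the filtration of $Y$ from \S\ref{sec:morse}, with any cutoff $r\ge k$.

\begin{lemma}\label{lem:position}
\begin{description}
\item{(a)} $\Delta\subset U_n$, and its class in $H_n(U_n,U_{n-1})$ is $I:=\sum_{x\in\Crit}[x,x]$.
\item{(b)} If $K\subset U_n$ is compact, then $\Phi_s(K)$ misses $\beta$ for all large $s$.
\end{description}
\end{lemma}

\begin{proof}
(a) We have $\Delta\cap\cD[y,x]\simeq\cD(y)\cap\cA(x)$. If $|[y,x]|\ge n$, this is empty unless $y=x$. In that case it is one transverse point, which is positive by our orientation of $\cD(x)$. Apply Lemma~\ref{lem:filtration}(b).

(b) If not, Lemma~\ref{lem:broken} gives critical points $a,b$ of $\psi$ such that $\cD(a)$ meets $K$, $\cA(b)$ meets $\beta$, $\psi(a)\le\psi(b)\le k$, and $|b|\le|a|$. Since $K\subset U_n$, we have $|a|\le n$. On the other hand, the integers are regular values of $\phi$, so a point of (\ref{eq:Abeta}) lies on a nonconstant flow line and forces $|y|>|x|$. Thus $|b|>n$, a contradiction.
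\end{proof}

\subsection{Spanning the diagonal}\label{sec:spanning}

A flow line in $Y$ that lowers $|\cdot|$ by one is constant in one of the two factors. The differential counting these flow lines is therefore
$$[y,x]\longmapsto[dy,x]+(-1)^{|y|}[y,d'x],$$
where $(M',d')$ is the Morse complex of $-\phi$. In other words, the Morse complex of $\psi$ is the tensor product $M\otimes M'$, taken over $L_\Q$. The complex of Lemma~\ref{lem:filtration}(c) is the quotient obtained by discarding the critical points above height $r$.

Since $\Delta$ is a cycle, Lemma~\ref{lem:position}(a) shows that $I$ is a cycle in all of these quotients, and hence in $M\otimes M'$. The map $\kappa\otimes1$ is a chain contraction of $M\otimes M'$. So $I$ is the boundary of
\begin{equation}\label{eq:primitive}
\sum_{x\in\Crit}[\kappa x,x].
\end{equation}

Now take $r=k+c$. Expand (\ref{eq:primitive}) as a rational combination of critical points of $\psi$, discard those above height $r$, and replace each of the finitely many others by its disc $\cA_0$. Call the resulting chain $Z$. Then $\Delta-\partial Z$ is a cycle in $U_n$ whose class in $H_n(U_n,U_{n-1})$ is zero. By the injectivity in Lemma~\ref{lem:filtration}(c), there are chains $W$ in $U_n$ and $E$ in $U_{-1}$ with
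\begin{equation}\label{eq:ZWE}
\Delta=\partial Z+\partial W+E .
\end{equation}

Let $F_s$ be the chain $[0,s]\times\Delta\to Y$ swept out by the flow, so that $\partial F_s=\Phi_s\Delta-\Delta$. Define
$$\gamma:=\Phi_sZ+\Phi_sW-F_s .$$
Then $\partial\gamma=\Delta-\Phi_sE$. By Lemma~\ref{lem:filtration}(a), $\gamma$ is a spanning chain when $s$ is large.

\subsection{Three intersection numbers}\label{sec:intersections}

\begin{proof}[Proof of Lemma~\ref{lem:flow}]
Let $K\subset U_n$ be the union of $\Delta$, the support of $W$, and the boundaries of the discs in $Z$. By Lemma~\ref{lem:position}(b), we can take $s$ so large that $\gamma$ is a spanning chain and $\Phi_{s'}(K)$ misses $\beta$ for all $s'\ge s$. In particular,
\begin{equation}\label{eq:W}
\Phi_sW\cdot\beta=0 .
\end{equation}

Next consider $F_s$. After an orientation-preserving change of parameters, it is the map
$$[0,s]\times X\to Y,\qquad(\sigma,p)\mapsto[p(2\sigma),p].$$
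The first slice in (\ref{eq:steps}) cuts the domain down to $-[0,s]\times\Sigma$. There $\phi(p(2\sigma))$ has positive derivative in $\sigma$. So the second slice is minus the graph of $f^k$, over the compact set of points whose $k$th return time is at most $2s$. By the choice of $s$, every fixed point of $f^k$ has $k$th return time less than $2s$. Hence the fixed point set is compact, and
\begin{equation}\label{eq:F}
F_s\cdot\beta=-\Fix(f^k).
\end{equation}

Finally consider a disc $\cA_0[y,x]$ of $Z$, so that $|y|=|x|+1$. Any point of $\cA[y,x]$ outside $\Phi_s\cA_0[y,x]$ lies on $\Phi_{s'}(\partial\cA_0[y,x])$ for some $s'>s$, and so is not on $\beta$. Thus $\Phi_s\cA_0[y,x]$ contains all of the set (\ref{eq:Abeta}). This set consists of the points where flow lines from $y$ to $t^kx$ cross integer levels.

At such a point write, as oriented spaces,
$$T\cA(y)=\R V\oplus N,\qquad T\cD(t^kx)=\R V\oplus P,$$
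with $N,P\subset T\Sigma$ and $\dim N=|x|$. By the Morse--Smale condition $N\oplus P=T\Sigma$; let $\eta=\pm1$ compare the two orientations. The sign $\epsilon$ of the flow line compares $N\oplus\R V\oplus P$ with $T\tX=\R V\oplus T\Sigma$, so $\epsilon=(-1)^{|x|}\eta$. To find the sign of the intersection with $\beta$, apply (\ref{eq:coorient}) to $(\R V\oplus N)\oplus(\R V\oplus P)$. This moves the second $V$ to the front and negates $N$, so the sign is
$$(-1)^{|x|+1}(-1)^{|x|}\eta=-(-1)^{|x|}\epsilon .$$

Write $y=t^ay_0$ with $y_0\in\Crit$. The signed number of flow lines from $y$ to $t^kx$ is $[\langle dy_0,x\rangle]_{k-a}$, and each of them crosses $k-a$ integer levels. The factor $k-a$ is the one produced by $t\frac{d}{dt}$, so
$$\cA[y,x]\cdot\beta=-(-1)^{|x|}\,[\langle\dot dy,x\rangle]_k .$$
For the terms of (\ref{eq:primitive}) that were discarded, $a>k$ and both sides vanish. Summing over (\ref{eq:primitive}) gives
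\begin{equation}\label{eq:Z}
\Phi_sZ\cdot\beta=-\sum_{x\in\Crit}(-1)^{|x|}[\langle\dot d\kappa x,x\rangle]_k=-[\Tr(\dot d\kappa)]_k .
\end{equation}
The lemma follows from (\ref{eq:W}), (\ref{eq:F}) and (\ref{eq:Z}).
\end{proof}

\subsection{The linking number as a trace}\label{sec:trace}

Let $\{e_i\}$ be a homogeneous basis of $H_*(\Sigma)$ and $\{e_i^*\}$ its Poincar\'e dual basis. We use the two identities behind the classical Lefschetz theorem \cite{dold}:
\begin{equation}\label{eq:lefschetz}
[\diag]=\sum_ie_i\times e_i^*,\qquad (e_j\times e_i^*)\cdot\diag=(-1)^{\dim e_i}\delta_{ij}.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:trace}]
We may take $\gamma$ smooth and in general position with respect to the two level sets in (\ref{eq:steps}). Let $\gamma'=\gamma\cap(\tX\times\Sigma)$, and let $G$ be the graph of the inclusion $\Sigma\to\tX$. By (\ref{eq:slice}), $\partial\gamma'=-G$ modulo $\tX_{\ge k+c}\times\Sigma$. The second slice $\Gamma=\gamma'\cap(t^k\Sigma\times\Sigma)$ is therefore an $(n-1)$-cycle in $\Sigma\times\Sigma$. By the K\"unneth theorem its class is $\sum_iB(e_i)\times e_i^*$ for a unique graded endomorphism $B$ of $H_*(\Sigma)$. By (\ref{eq:lefschetz}),
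$$\gamma\cdot\beta=\Gamma\cdot\diag=\Tr(B).$$

Consider the maps induced by inclusion,
$$\imath_-:H_*(\Sigma)\to H_*(\tX_{\le0}),\qquad \imath_+:H_*(\Sigma)\to H_*(\tX_{\ge0},\tX_{\ge c}),$$
and let $A_-$ be the endomorphism of $H_*(\tX_{\le0})$ induced by $t^{-1}$. The part of $\gamma'$ below height $k$ has boundary $\Gamma-G$. The part above has boundary $-\Gamma$ modulo $\tX_{\ge k+c}\times\Sigma$. Translating the first factor down by $k$ and comparing coefficients of $e_i^*$, we get
\begin{equation}\label{eq:B}
\imath_-B=A_-^k\,\imath_-,\qquad \imath_+B=0 .
\end{equation}

By excision, the exact sequence of the pair $(\tX_{\le0},\Sigma)$ reads
$$H_{*+1}(\tX,\tX_{\ge0})\stackrel{\partial}{\longrightarrow}H_*(\Sigma)\stackrel{\imath_-}{\longrightarrow}H_*(\tX_{\le0})\longrightarrow H_*(\tX,\tX_{\ge0}).$$
The last map factors through the zero map of Corollary~\ref{cor:zero}, so $\imath_-$ is onto. Suppose next that a class $z$ is killed by both $\imath_-$ and $\imath_+$. The two chains that it bounds fit together to form a cycle of $(\tX,\tX_{\ge c})$, and $z$ is obtained by applying $\partial$ to the image of this cycle in $H_{*+1}(\tX,\tX_{\ge0})$. So $z=0$, again by Corollary~\ref{cor:zero}.

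It now follows from (\ref{eq:B}) that $B$ vanishes on $\Ker\imath_-$ and induces $A_-^k$ on the quotient $H_*(\tX_{\le0})$. Hence $\Tr(B)=\Tr(A_-^k)$.

Lastly, $H_*(\tX)=\varinjlim H_*(\tX_{\le r})$ is the direct limit of copies of the finite dimensional space $H_*(\tX_{\le0})$ under the map $A_-$. It is therefore the quotient of this space by the generalized kernel of $A_-$, and the map induced on it is $A$. Thus $H_*(\tX)$ is finite dimensional and $\Tr(A_-^k)=\Tr(A^k)$.
\end{proof}

This proves (\ref{eq:goal}), and with it both theorems, when $X$ is closed.

\subsection{Manifolds with boundary}\label{sec:boundary}

Section 2 already allows boundary and corners, so only (\ref{eq:goal}) needs attention. The new feature is that $\Delta$ has boundary. We work modulo the face
$$Y':=\{[q,p]\mid p\in\partial\tX\},$$
which contains $\partial\Delta$, is preserved by the flow, and lies in $U_{-1}$. Thus $\Delta$ is a cycle of $(U_n,U_{-1})$, which is all that was used to obtain (\ref{eq:ZWE}). For large $s$, the chain $\gamma$ now satisfies $\partial\gamma=\Delta$ modulo $Y_{>k+c}\cup Y'$.

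For $\gamma\cdot\beta$ to be defined, we move $\beta$ off $Y'$. Let $\rho:\Sigma\to\operatorname{int}\Sigma$ be a smooth map that pushes a thin collar inward and is the identity elsewhere. Replace $\beta$ by
$$\beta_\rho:=\{[t^kp,\rho(p)]\mid p\in\Sigma\},$$
cooriented as in (\ref{eq:coorient}) with last entry $\bar w-d\rho(\bar v)$.

Let $h$ be a lower bound for $\psi$ on $\Delta$, $Z$ and $W$. The union of the ascending manifolds of the critical points with $\psi\ge h$ is closed, by Lemma~\ref{lem:filtration}(a) for $-\psi$, and it misses $\partial Y$. So if the collar is thin enough, $\beta_\rho$ and $\beta$ coincide near this union. These are the only ascending manifolds that enter the proof of Lemma~\ref{lem:flow}, including its use of Lemma~\ref{lem:position}(b). Hence (\ref{eq:W}) and (\ref{eq:Z}) hold for $\beta_\rho$. In (\ref{eq:F}) we obtain the fixed point index of $\rho\circ f^k$, which is $\Fix(f^k)$.

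In the proof of Lemma~\ref{lem:trace}, replace the second factor $\Sigma$ by the pair $(\Sigma,\partial\Sigma)$, and let $\{e_i^*\}$ be the Lefschetz dual basis of $H_*(\Sigma,\partial\Sigma)$. The identities (\ref{eq:lefschetz}) remain true, the second with $\diag$ replaced by $\{(p,\rho(p))\}$. Equation (\ref{eq:B}) follows as before, and the remaining steps concern only the first factor and are unchanged. This completes the proof of Theorems~\ref{thm:main} and~\ref{thm:refined}. \qed

\end{document}
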